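\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem*{claim*}{Claim}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathrm C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title{Universal fountain compression in probabilistic polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauwens and Zimand gave a probabilistic polynomial-time compressor that competes with every description method, provided it is told a target length $m$. Its overhead on $n$-bit strings is $O(\log m\cdot\log\frac n\eps)$, where $\eps$ is the error probability. We remove the target length and lower the overhead. Our compressor maps $x$ to a header of $O(\log n\cdot\log\frac{\log n}\eps)$ bits and a body of $n$ bits, or of any larger polynomial length. If some description method, computable or not, describes $x$ in $m$ bits, then the header together with \emph{any} $m$ bits of the body determines $x$ with probability $1-\eps$. Any $m$ independent parities of the body serve equally well.

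The result extends to additive noise, and to a constant number of senders whose bodies are mixed by an arbitrary linear network. For constant $\eps$ the header is within a factor $O(\log\log n)$ of the lower bound. We do not close this gap.
\end{abstract}

\section{Introduction}

The number of bits needed to communicate a string depends on the receiver: on its description method and on what it already knows. The sender cannot compute this number. Bauwens and Zimand~\cite{BZ} showed that once an upper bound on it is supplied, a code of nearly that length can be produced in probabilistic polynomial time.

We show that the bound need not be supplied. The sender produces a single code. Each receiver takes as many bits of it as it needs, and apart from a short header it does not matter which ones.

\subsection*{Single source compression}

A \emph{decompressor} $\D$ is a partial function on strings, not necessarily computable, and $\C_\D(x)=\min\{|p|:\D(p)=x\}$. Throughout, $n=|x|\ge2$ and $0<\eps\le1/2$. Logarithms are binary, and strings are also viewed as vectors over $\F_2$.

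In~\cite{BZ}, a compressor receives $\eps$, $x$ and a target length $m$, and outputs $m$ bits. It is \emph{$\Delta$-optimal} if for every $\D$ some decompressor $\D'$ recovers $x$ with probability $1-\eps$ whenever $m\ge\C_\D(x)+\Delta$. The main theorem of that paper achieves $\Delta=O(\log m\cdot\log\frac n\eps)$ in polynomial time. We study a stronger requirement.

\begin{definition}
A \emph{fountain compressor} is a probabilistic algorithm that on input $\eps$, $N\ge2$ and $x$ outputs a self-delimiting \emph{header} $h$ and a \emph{body} $z\in\F_2^N$. It is \emph{$\Delta$-optimal} if $|h|\le\Delta$ and for every $\D$ there is a decompressor $\D'$ such that for all $\eps,N,x$ and every binary matrix $A$ with $N$ columns and $\rank A\ge\min\{\C_\D(x),n\}$,
\[
\Pr\big[\D'(h,A,Az)=x\big]\;\ge\;1-\eps .
\]
\end{definition}

The matrix $A$ is unknown to the compressor and does not depend on its random choices. If its rows are unit vectors, the receiver sees a subset of the bits of the body. No randomness is shared.

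\begin{theorem}\label{th:main}
There is a $\Delta$-optimal fountain compressor that runs in time polynomial in $n$, $N$ and $\log\frac1\eps$, with
\[
\Delta\;=\;O\Big(\log\frac{nN}\eps+\log k\cdot\log\frac{\log k}\eps\Big),\qquad k=\min\{n,N\}.
\]
If $\D$ is partial computable, then so is $\D'$.
\end{theorem}

Prefixes are a special case, and they already strengthen the theorem of~\cite{BZ} in two ways.

\begin{corollary}\label{cor:prefix}
\begin{enumerate}
\item[(a)] There is a probabilistic polynomial-time algorithm that on input $\eps$ and $x$ alone outputs a string with the following property. For every $\D$ there is a $\D'$ that, for each $m\ge\C_\D(x)+O(\log n\cdot\log\frac{\log n}\eps)$, recovers $x$ from the first $m$ bits with probability $1-\eps$.
\item[(b)] With a target length $m\ge2$, there is a polynomial-time $O(\log n+\log m\cdot\log\frac{\log m}\eps)$-optimal compressor.
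\end{enumerate}
\end{corollary}

\begin{proof}
Output $hz$, followed by zeros if more bits are requested. Take $N=n$ for (a). For (b), take $N=\min\{m,n\}$ and keep the first $m$ bits. If $m\ge\C_\D(x)+\Delta$, the first $m$ bits contain the header and at least $\min\{\C_\D(x),n\}$ bits of the body.
\end{proof}

For example, suppose a file $x$ is broadcast to receivers that hold different old versions $y$. We may use a different $\D$ for each receiver, so each needs the header and only $\C(x\mid y)$ bits of the body. The sender knows neither the versions nor these numbers.

The same compressor tolerates noise in the body. The receiver pays only for the information in the noise.

\begin{proposition}\label{prop:noise}
For the compressor of Theorem~\ref{th:main} and every decompressor $\D$ that outputs pairs, there is a $\D'$ such that the following holds. If $A$ is an $m\times N$ matrix of rank $m$, $e\in\F_2^m$ and $\C_\D(x,e)\le m$, then $\Pr[\D'(h,A,Az+e)=x]\ge1-\eps$.
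\end{proposition}

The construction also gives one extractor that serves all entropies and all choices of output bits.

\begin{corollary}\label{cor:ext}
With $\Delta$ as in Theorem~\ref{th:main}, there is a polynomial-time function $\mathrm{Ext}\colon\zo^n\times\zo^{O(\Delta)}\to\F_2^N$ such that for every $m$, every source $X$ of min-entropy at least $m$ and every $m\times N$ matrix $A$ of rank $m$, the variable $A\cdot\mathrm{Ext}(X,U)$ is $\eps$-close to uniform. Here $U$ is a uniform seed.
\end{corollary}

\subsection*{Distributed compression}

Suppose $\ell$ senders compress correlated strings separately, and a network delivers linear combinations of all their bodies. For $J\subseteq[\ell]$, let $x_J$ be the tuple of strings $x_j$ with $j\in J$, together with their indices. For a decompressor with two arguments, let $\C_\D(v\mid w)=\min\{|p|:\D(p,w)=v\}$.

\begin{theorem}\label{th:network}
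For each constant $\ell$ there is a fountain compressor, with the header length and running time of Theorem~\ref{th:main}, such that for every $\D$ there is a $\D'$ with the following property. Let $n$-bit strings $x_1,\dots,x_\ell$ be compressed independently to $(h_j,z_j)$. Let $A_1,\dots,A_\ell$ be $m\times N$ matrices such that
\[
\C_\D\big(x_J\mid x_{[\ell]\setminus J}\big)\;\le\;\rank\,[A_j]_{j\in J}\qquad\text{for all nonempty }J\subseteq[\ell],
\]
where the matrices are placed side by side. Then $\D'$ recovers $(x_1,\dots,x_\ell)$ with probability $1-\eps$ from the headers, the matrices and $\sum_jA_jz_j$.
\end{theorem}

If the $A_j$ occupy disjoint rows, these are the Slepian--Wolf constraints. Thus the rates can be chosen after all senders have finished compressing.

\subsection*{Related works and comparison with our results}

Codes from which any sufficiently large set of symbols can be decoded are known as fountain codes~\cite{Luby}. They have been applied to compression~\cite{CSSV}, and incremental Slepian--Wolf schemes appear in~\cite{Draper,Merhav}. These works measure information by a probabilistic model or by finite-state complexity. For memoryless sources, the analogue of Theorem~\ref{th:network} is the random linear network coding theorem of Ho et al.~\cite{Ho}. If the parties shared a long random string, a random linear map would give our results on compression. The difficulty is that all our randomness must fit in the header.

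For Kolmogorov complexity, Muchnik~\cite{Muchnik} proved that nearly shortest descriptions of a string under two conditions can be chosen so that one is a prefix of the other. Musatov, Romashchenko and Shen~\cite{MRS} reproved this with \emph{prefix extractors}, which they obtained by the probabilistic method. These encodings need help bits and are not efficient. Zimand~\cite{Zimand} obtained polynomial-time compression with given lengths and overhead $O(\log^3\frac n\eps)$, using the extractor of Raz, Reingold and Vadhan~\cite{RRV}. That extractor produces its output bit by bit, and so lends itself to truncation. We know of no earlier polynomial-time compressor with polylogarithmic overhead that is optimal on arbitrary subsets of its output. Universal codes for additive noise, with shared randomness and a prescribed noise level, were constructed in~\cite{BZ2}.

For a single target length, the best published bound that we know is $O(\log n+\log m\cdot\log\frac m\eps)$. It follows from the method of~\cite{BZ} and the constructions of Guruswami, Umans and Vadhan~\cite{GUV}. For constant $\eps$ and $m=n^{\Omega(1)}$ this is $\Theta(\log^2n)$, while Corollary~\ref{cor:prefix} gives $O(\log n\log\log n)$. The extractors with logarithmic seed in~\cite{DKSS,TU} lose much more entropy than we can afford.

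We use several known ideas. The decoder with repeated rejections is from~\cite{Muchnik,MRS,BZ}. Extracting repeatedly from the remaining entropy goes back to~\cite{WZ}, and using an expander step as an extractor to~\cite{GW}. Our condensers are built from the point--line condenser of Zuckerman~\cite{Zuc}, a recursion modelled on polarization~\cite{Arikan}, and the curve merger of~\cite{DW,DKSS}.

\section{Optimal fountain compression: Proof of Theorem~\ref{th:main}}

\subsection*{Thin functions}

A \emph{family} $(f_s)$ is indexed by a \emph{seed} $s$, which is uniform in a finite set. The \emph{seed length} is the logarithm of the size of this set. The family is \emph{explicit} if its sizes and values can be computed in time polynomial in the lengths involved. Fields of characteristic $2$ are constructed by Shoup's deterministic algorithm~\cite{Shoup}. The preimages of single values of a function are called its \emph{fibers}.

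\begin{definition}
A function on a finite set $\Omega$ is \emph{$a$-thin} if each fiber has at most $2^a$ elements. A family $(f_s)$ is \emph{$a$-thin with loss $\delta$} if each $f_s$ is $a$-thin on some $\Omega_s\subseteq\Omega$, and $\E_s\,\#(\Omega\setminus\Omega_s)\le\delta\,\#\Omega$.
\end{definition}

We say that the elements of $\Omega\setminus\Omega_s$ are \emph{discarded}. Discarding happens only in the analysis. All results of the introduction follow from the next theorem.

\begin{theorem}\label{th:thin}
Let $n,N\ge2$, $0<\delta\le1/2$ and $k=\min\{n,N\}$. There are a positive integer $u=O(\log\frac{nN}\delta)$ and an explicit family $F_s\colon\zo^n\to\F_2^N$, whose seeds are the strings of some length $O(\log n+\log k\cdot\log\frac{\log k}\delta)$, with the following property. For every $m\times N$ matrix $A$ of rank $m$ and every $\Omega\subseteq\zo^n\times\F_2^m$ with $\#\Omega\le2^{m+1}$, the family
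\[
(x,e)\;\longmapsto\;AF_s(x)+e
\]
is $u$-thin on $\Omega$ with loss $\delta$.
\end{theorem}

This is a statement about most elements of $\Omega$. The rejection argument of~\cite{Muchnik,MRS,BZ} turns it into one about every element.

\begin{lemma}\label{lem:online}
Let $u,K$ be nonnegative integers and $S$ a list of at most $2^K$ distinct elements. Suppose $(Y_s)$ is $u$-thin with loss $\delta$ on every subset of $S$. Then there are sets $\Lambda(s,y)\subseteq S$ of size at most $(K+1)2^u$ such that
\[
\Pr_s\big[\omega\in\Lambda(s,Y_s(\omega))\big]\ge1-2\delta\qquad\text{for all }\omega\in S.
\]
These sets can be enumerated from an enumeration of $S$ and an algorithm for $(Y_s)$.
\end{lemma}

\begin{proof}
In a sublist $\Omega$, say that $s$ \emph{serves} $\omega$ if $\omega$ is among the first $2^u$ elements of its $Y_s$-fiber. The served elements form a largest subset on which $Y_s$ is $u$-thin. So on average at most $\delta\#\Omega$ elements are not served. \emph{Reject} $\omega$ if more than a fraction $2\delta$ of the seeds fail to serve it. At most half of $\Omega$ is rejected.

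Let $S_0=S$, and let $S_{i+1}$ be the list of elements rejected in $S_i$. Then $S_{K+1}$ is empty. Let $\Lambda(s,y)$ contain, for each $i\le K$, the first $2^u$ elements of $S_i$ on which $Y_s$ equals $y$. Every $\omega$ lies in some $S_i\setminus S_{i+1}$, which gives the probability bound. All decisions about $\omega$ depend only on $\omega$ and the elements that precede it, which gives the enumeration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Proposition~\ref{prop:noise}, assuming Theorem~\ref{th:thin}]
We may assume that $\eps$ is a power of $2$. Put $\delta=\eps/4$, and let $b$ be the least integer with $2^b\ge2n(N+2)^22^u/\eps$. The compressor chooses $s$ and $\xi\in\F_{2^b}$ independently at random. The body is $F_s(x)$. The header contains $n$, $N$, $\log\frac1\eps$, $s$ and the fingerprint $(\xi,x(\xi))$, where $x$ is read as a polynomial with coefficients $0$ and $1$. The header has the required length.

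The decompressor deletes dependent rows, so that $A$ has $m\le N$ rows and rank $m$. For Theorem~\ref{th:main}, let $S$ list the pairs $(x',0)$ with $|x'|=n$ and $\min\{\C_\D(x'),n\}\le m$. For Proposition~\ref{prop:noise}, let it list the pairs $(x',e')\in\zo^n\times\F_2^m$ with $\C_\D(x',e')\le m$. In both cases $\#S\le2^{m+1}$, so Lemma~\ref{lem:online} applies to $Y_s(x',e')=AF_s(x')+e'$. On receiving $y$, the decompressor enumerates $\Lambda(s,y)$ and outputs the first $x'$ with the correct fingerprint.

The true pair belongs to $\Lambda(s,y)$ with probability at least $1-\eps/2$. This set has at most $(N+2)2^u$ elements and does not depend on $\xi$. Each $x'\ne x$ has the correct fingerprint with probability at most $n2^{-b}$. Hence the total error is at most $\eps$. If $\D$ is partial computable, then $S$ is enumerable and $\D'$ is partial computable.
\end{proof}

\begin{remark*}
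The receiver need not know when it has read enough. Suppose independent rows arrive in a fixed order, and it searches the sets $\Lambda$ of all initial segments received so far in parallel. There are at most $N+1$ such sets, and our choice of $b$ covers them all. With probability $1-\eps$ it never outputs a wrong string, and it outputs $x$ once $\C_\D(x)$ rows have arrived.
\end{remark*}

\subsection*{Masks and condensers}

We sketch the proof of Theorem~\ref{th:thin}. The body $z$ starts at zero, and we add masks to it one after another. Regard the received word $Y=Az+e$ as a function on $\Omega$, and suppose it is $a$-thin. We condense $x$ to a string $w$ of length proportional to $a$, and add the mask $G(w)$, where $G$ is a generator with small bias.

On a large fiber of $Y$ the string $w$ has high entropy, so $Y$ makes a nearly random step in a Cayley graph of $\F_2^m$. This graph is an expander \emph{for every} $A$, and therefore large fibers are spread out. Small fibers may merge, but $w$ is too short for them to become large. So $a$ shrinks by a constant factor, whatever $A$ is, and $O(\log k)$ steps suffice.

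Condensing $x$ anew in each step would cost up to $O(\log n)$ random bits per step. We instead keep shortened copies of $x$ that retain almost all the information missing from $Y$. Then a step costs only $O(\log\frac{\log k}\delta)$ bits.

We need three tools. The first is the powering generator of~\cite{AGHP}. For even $\rho$, write $w\in\zo^\rho$ as a pair $(\xi,\zeta)$ of elements of $\F_{2^{\rho/2}}$. Let $G(w)\in\F_2^N$ consist of the inner products $\langle\xi^i,\zeta\rangle$ of bit vectors, for $0\le i<N$.

\begin{lemma}\label{lem:mask}
Let $A$ be an $m\times N$ matrix of rank $m$. For $\phi\colon\F_2^m\to\mathbb R$ with average $\bar\phi$, put $\psi(y)=\E_w\,\phi(y+AG(w))$. Then $\psi$ has average $\bar\phi$, and
\[
\sum_y(\psi(y)-\bar\phi)^2\;\le\;N^22^{-\rho}\sum_y\phi(y)^2 .
\]
\end{lemma}

\begin{proof}
For $v\ne0$, the mean of $(-1)^{\langle v,G(w)\rangle}$ is the probability that $\sum_iv_i\xi^i=0$, which is at most $N2^{-\rho/2}$. If $c\ne0$ then $A^{\mathsf T}c\ne0$. So passing from $\phi$ to $\psi$ multiplies each nontrivial Fourier coefficient by a number in $[0,N2^{-\rho/2}]$. Apply Parseval's identity.
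\end{proof}

The other two tools are proved in the appendices. In both, the seed length is governed by the ratio $n/k$ rather than by $n$. We write $H$ for Shannon entropy.

\begin{proposition}[Shortening]\label{prop:short}
There are constants $\gamma>0$ and $Q_0$ such that for all positive integers $n$, $k\ge\log n$ and $Q\ge Q_0$ there is an explicit family $L_s\colon\zo^n\to\zo^{n'}$, with $n'\le\min\{n,Qk\}$ and seed length $O(\log(2+n/k))$, such that every random variable $X$ with at most $2^k$ values satisfies
\[
\E_s\,H(X\mid L_s(X))\;\le\;Q^{-\gamma}k .
\]
\end{proposition}

\begin{proposition}[Condensing]\label{prop:cond}
There is a constant $c_1\ge1$ such that for all positive integers $n,k,r$ with $n\le2^rk$ and $k\ge c_1r$ there is an explicit family $W_s\colon\zo^n\to\zo^\rho$, with $\rho$ even, $k/c_1\le\rho\le c_1k$ and seed length $O(r)$, with the following property. For all sets $T_s$ of size at most $2^{3\rho/4}$, fewer than $2^k$ strings $x$ satisfy $\Pr_s[W_s(x)\in T_s]\ge2^{-r}$.
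\end{proposition}

\subsection*{One step}

\begin{lemma}\label{lem:step}
There are constants $\kappa\in(0,1)$ and $c_2$ such that for all positive integers $n,N,r$ and all $a\ge c_2(r+\log N)$ with $n\le2^ra$, there is an explicit family $M_s\colon\zo^n\to\F_2^N$ of seed length $O(r)$ with the following property. Let $A$ be an $m\times N$ matrix of rank $m$, let $\#\Omega\le2^{m+1}$, and let $Y\colon\Omega\to\F_2^m$ and $B\colon\Omega\to\zo^n$. If $Y$ is $a$-thin and $(Y,B)$ is $(a/2)$-thin, then $Y+AM_s(B)$ is $(1-\kappa)a$-thin with loss $3\cdot2^{-r}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:cond} with $k=\lfloor a/(8c_1)\rfloor$ and with $r+\lceil\log(16c_1)\rceil$ in place of $r$. Its hypotheses hold if $c_2$ is large, and $a/(16c_1^2)\le\rho\le a/8$. Put $M_s=G\circ W_s$ and $Y'=Y+AM_s(B)$. Let $\phi(y)$ be the size of the fiber of $Y$ at $y$. Call this fiber \emph{large} if $\phi(y)\ge2^{a-2\rho}$.

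Fix a large fiber, with the uniform distribution. There $B$ takes each value with probability at most $2^{a/2}/2^{3a/4}=2^{-a/4}$. Let $T_s$ be the set of values that $W_s(B)$ takes with probability more than $2^{-3\rho/4}$. Then $\#T_s\le2^{3\rho/4}$. Over a random seed and a random element of the fiber,
\[
\Pr[W_s(B)\in T_s]\;\le\;2^{-r}+2^k\,2^{-a/4}\;\le\;2\cdot2^{-r}.
\]
Discard the elements with $W_s(B)\in T_s$, and do the same in every large fiber.

Now fix $s$. Let $\phi'(y')$ count the remaining elements of large fibers on which $Y'=y'$. With $\psi$ as in Lemma~\ref{lem:mask},
\[
\phi'(y')\;\le\;\sum_w2^{-3\rho/4}\phi(y'+AG(w))\;=\;2^{\rho/4}\psi(y').
\]
We have $\sum\phi^2\le2^a\#\Omega$ and $2^m\bar\phi^2\le2\#\Omega$. Hence
\[
\sum_{y'}\phi'(y')^2\;\le\;2^{\rho/2}\big(2+N^22^{a-\rho}\big)\#\Omega\;\le\;3N^22^{a-\rho/2}\#\Omega .
\]
Discard the elements counted in some $\phi'(y')>2^{a-\rho/4}$. There are at most $3N^22^{-\rho/4}\#\Omega$ of them, which is at most $2^{-r}\#\Omega$ for large $c_2$.

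Finally, a value of $Y'$ can arise from at most $2^\rho$ fibers of $Y$. So the fibers that are not large contribute at most $2^{a-\rho}$ elements to it. Each remaining fiber of $Y'$ thus has size at most $2^{a-\rho/4}+2^{a-\rho}\le2^{a-\rho/8}$. Take $\kappa=1/(128c_1^2)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:thin}}

We use constants $c_3,c_4,c_5$, chosen in this order. Let $c_3$ be an integer with $c_3\ge\max\{5/\gamma,\log Q_0\}$. Put
\[
j_0=\lceil\log(k+1)\rceil,\qquad r=\lceil\log(c_4j_0/\delta)\rceil,\qquad Q_t=2^{c_32^tr}.
\]
Let $u=2^{i_0}$ be the least power of two that is at least $c_5\log\frac{nN}\delta$. For large $c_5$ we have $u\ge\log n$ and $u\ge c_2((c_3+1)r+\log N)$. The function $(x,e)\mapsto e$ is $\min\{n,m+1\}$-thin on $\Omega$, and so it is $2^{j_0}$-thin. If $j_0\le i_0$, we take $F_s=0$. Assume $j_0>i_0$.

\medskip\noindent\emph{The construction.}
The following procedure modifies a vector $z\in\F_2^N$. Its arguments are a string $B$ and integers $i_0\le i<j\le j_0$ with $j-i\le2^tr$. Each map that it applies has a new independent seed.

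\smallskip\noindent$\mathrm{Reduce}_t(B,j,i)$:
\begin{enumerate}
\item Compute $B'=L_s(B)$, using Proposition~\ref{prop:short} with entropy bound $2^j$ and $Q=Q_t$.
\item If $t=0$, then for $a=2^j,\,(1-\kappa)2^j,\,(1-\kappa)^22^j,\dots$, as long as $a>2^i$, add $M_s(B')$ to $z$. Here Lemma~\ref{lem:step} is used with $(c_3+1)r$ in place of $r$.
\item If $t>0$, put $j'=\max\{i,\,j-2^{t-1}r\}$. Run $\mathrm{Reduce}_{t-1}(B',j,j')$, and then, if $j'>i$, run $\mathrm{Reduce}_{t-1}(B',j',i)$.
\end{enumerate}
Let $T$ be the least nonnegative integer with $2^Tr\ge j_0$. We define $F_s(x)$ as the value of $z$ after running $\mathrm{Reduce}_T(x,j_0,i_0)$, starting from $z=0$. Here $s$ is the tuple of all seeds. Nothing in this definition depends on $A$ or $\Omega$.

The maps are applied within their hypotheses. In instruction~1 we have $|B|\le n$ and $2^j\ge u\ge\log n$. In instruction~2 we have $a\ge u$ and $|B'|\le Q_02^j\le2^{(c_3+1)r}a$, where $Q_0$ now stands for the value of $Q_t$ at $t=0$.

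\medskip\noindent\emph{Correctness.}
Fix $A$ and $\Omega$. Once the earlier seeds are fixed, $B$ and $Y=Az+e$ are functions on the set of elements not yet discarded.

\begin{claim*}
Suppose that at the start of $\mathrm{Reduce}_t(B,j,i)$ the function $Y$ is $2^j$-thin and $(Y,B)$ is $2^{i-t-2}$-thin. Then $Y$ is $2^i$-thin at its end, after discarding an expected fraction of at most $3\cdot2^{-r}$ for each application of $L$ or $M$.
\end{claim*}

Consider instruction~1, and let $\omega$ be uniform among the remaining elements. On each fiber of $Y$, the variable $B$ has at most $2^{2^j}$ values. Hence $\E_sH(B\mid Y,B')\le Q_t^{-\gamma}2^j$. This conditional entropy is the mean of the nonnegative quantity
\[
\log\frac{\text{size of the $(Y,B')$-fiber of }\omega}{\text{size of the $(Y,B)$-fiber of }\omega}\,.
\]
Discard the elements for which it exceeds $2^{i-t-2}$. By Markov's inequality, their expected fraction is at most
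\[
Q_t^{-\gamma}\,2^{j-i+t+2}\;\le\;2^{-5\cdot2^tr+2^tr+t+2}\;\le\;2^{-r}.
\]
Afterwards $(Y,B')$ is $2^{i-t-1}$-thin. This remains true for the rest of the call, because from now on we only add functions of $B'$ to $Y$, and that does not change the fibers of $(Y,B')$.

If $t=0$, then $(Y,B')$ is $(a/2)$-thin for each $a$ in instruction~2, and Lemma~\ref{lem:step} gives the claim. If $t>0$, we use induction on $t$. Both recursive calls meet the hypothesis on $(Y,B')$, since $i-t-1=i-(t-1)-2$ and $j'\ge i$. The first call makes $Y$ $2^{j'}$-thin, and the second makes it $2^i$-thin. The claim is proven.

At the start $(Y,B)=(e,x)$ is injective, so the claim applies. In the end $Y=AF_s(x)+e$ is $u$-thin.

\medskip\noindent\emph{The cost.}
There are at most $2^{T-t}$ calls with parameter $t$. If $T>0$, then $2^Tr<2j_0$. The calls with $t=0$ partition the interval from $i_0$ to $j_0$, and each applies $M$ a number of times that is $O(j-i)$. So there are $O(j_0)$ applications of $L$ and $M$ in all. The constant here does not depend on $c_4$, so the total loss is at most $\delta/2$ for large $c_4$.

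The first application of $L$ has seed length $O(\log n)$. A call with parameter $t<T$ receives a string of length at most $Q_{t+1}2^{j+2^tr}$, so its application of $L$ has seed length $O(2^tr)$. Each application of $M$ has seed length $O(r)$. The total is
\[
O(\log n)+O(T\,2^Tr)+O(j_0r)\;=\;O(\log n+j_0r),
\]
since $T=O(\log j_0)=O(r)$. This is the required bound, and the running time is polynomial.

Finally, if there are $D$ seeds, we select one by reducing a random $\lceil\log D\rceil$-bit integer modulo $D$. This at most doubles the probability of each seed, and hence the loss. The theorem is proven.\qed

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Take $\delta=\eps/2$, and let $\rho$ be the least even integer with $\rho\ge u+2\log\frac N\eps$. Put $\mathrm{Ext}(x,(s,w))=F_s(x)+G(w)$. By convexity we may assume that $X$ is uniform on $2^m$ strings. Apply Theorem~\ref{th:thin} to these strings with $e=0$. For fixed $s$, let $\phi(y)$ count the strings with $AF_s(x)=y$ that are not discarded. Then $\sum\phi^2\le2^{u+m}$. Lemma~\ref{lem:mask} and the Cauchy--Schwarz inequality give
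\[
2^{-m}\sum_y|\psi(y)-\bar\phi|\;\le\;N2^{(u-\rho)/2}\;\le\;\eps .
\]
So the statistical distance from uniform is at most $\eps/2$ plus the discarded fraction. Average over $s$.
\end{proof}

\section{Distributed compression: Proof of Theorem~\ref{th:network}}

We treat the senders one at a time and regard the others as noise. Let $F_s,u,\delta$ be as in Theorem~\ref{th:thin}. Let $V_J$ be the sum of the column spaces of the $A_j$ with $j\in J$.

\begin{lemma}\label{lem:network}
Let $X_j\colon\Omega\to\zo^n$ and $E\colon\Omega\to\F_2^m$ be functions on a finite set, and let $a\ge0$ be an integer. Suppose that for every $J\subseteq[\ell]$ the function $(X_{[\ell]\setminus J},\,E\bmod V_J)$ is $(a+\dim V_J)$-thin. Then, for independent seeds,
\[
Y\;=\;E+\sum_jA_jF_{s_j}(X_j)
\]
is $(a+\ell u)$-thin with loss $(2^\ell-1)\delta$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. The case $\ell=0$ is the hypothesis. For $\ell\ge1$, put $E'=E+\sum_{j\ge2}A_jF_{s_j}(X_j)$, $V=V_{\{1\}}$ and $b=a+(\ell-1)u$. We apply the induction hypothesis to the senders $2,\dots,\ell$ in two ways.
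\begin{itemize}
\item On each fiber of $X_1$, using the sets $J$ that do not contain $1$. This shows that $(X_1,E')$ is $b$-thin.
\item In the quotient by $V$, with $a+\dim V$ in place of $a$, using the sets $J$ that contain $1$. This shows that $E'\bmod V$ is $(b+\dim V)$-thin.
\end{itemize}
Each conclusion holds with loss $(2^{\ell-1}-1)\delta$. Fix $s_2,\dots,s_\ell$ and discard both exceptional sets.

Sort each fiber of $E'\bmod V$ by the value of $(X_1,E')$, and deal its elements cyclically into $2^b$ piles. Each pile has at most $2^{\dim V}$ elements, and $(X_1,E')$ is injective on it. On a pile, $E'$ lies in one coset of $V$, and $A_1$ maps onto $V$. After a translation and a choice of basis for $V$, Theorem~\ref{th:thin} shows that $Y=E'+A_1F_{s_1}(X_1)$ is $u$-thin on the pile with loss $\delta$. A value of $Y$ determines the coset, so it occurs in at most $2^b$ piles. Hence $Y$ is $(b+u)$-thin, and the total loss is $2(2^{\ell-1}-1)\delta+\delta$.
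\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:network}]
Each sender uses the compressor of Theorem~\ref{th:main}, with $\delta=\eps2^{-\ell-2}$ and a fingerprint field of size at least $2n(\ell n+1)2^{1+\ell u}/\eps$. As $\ell$ is constant, the header length changes by a constant factor.

Let $S$ list the tuples of $n$-bit strings that satisfy the conditions of the theorem. For nonempty $J$, fewer than $2^{1+\dim V_J}$ of them share a value of $x_{[\ell]\setminus J}$. So Lemma~\ref{lem:network} applies to every subset of $S$, with $E=0$ and $a=1$. Lemma~\ref{lem:online} then gives at most $(\ell n+1)2^{1+\ell u}$ candidates, which include the true tuple with probability $1-\eps/2$. A false candidate differs from the true tuple in some coordinate. With probability $1-\eps/2$, the fingerprints eliminate all false candidates.
\end{proof}

\section{Limitations}

For $2^{-n/4}\le\eps\le1/4$, every compressor with a computably bounded running time has overhead at least $\log\frac n\eps-\log\log\frac n\eps-8$ \cite[Proposition~1.4]{BZ}. By the proof of Corollary~\ref{cor:prefix}, this also bounds the header length for $N=n$. For constant $\eps$ we are therefore within a factor $O(\log\log n)$ of the optimum. For $\eps=1/n$ our header has $O(\log^2n)$ bits. When $m=n^{\Omega(1)}$ this is the same order as in~\cite{BZ}, and the improvement lies in the fountain property alone.

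\begin{question*}
Is there a polynomial-time compressor with overhead $O(\log\frac n\eps)$?
\end{question*}

We have not settled this, even with a target length. Our construction makes $\Theta(\log n)$ steps, and each needs its own seed and an error probability of $O(\eps/\log n)$. We also require that the header arrives intact, and, as in~\cite{BZ}, decompression is slow.

\appendix

\section{Shortening: Proof of Proposition~\ref{prop:short}}

We use two published results. The first is the incidence theorem of Bourgain, Katz and Tao~\cite{BKT}, in the form used by Zuckerman~\cite{Zuc}.

\begin{theorem}\label{th:inc}
There are constants $\beta\in(0,1/10)$ and $c_0$ such that for every prime $p$, for $q=2^p$ and $M\le q^{1.9}$, a set of at most $M$ points and a set of at most $M$ lines in $\F_q^2$ have at most $c_0M^{3/2-\beta}$ incidences.
\end{theorem}

\begin{theorem}[\cite{GUV}, with $\alpha=1$]\label{th:guv}
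For all $k\le n$ and $\eta>0$ there is an explicit bipartite graph with left side $\zo^n$, left degree $D=O(nk/\eta)^2$ and at most $D^22^{2k}$ right vertices, in which every left set $S$ of size at most $2^k$ has at least $(1-\eta)D\,\#S$ neighbors.
\end{theorem}

As in~\cite{Zuc}, we associate with $(a,b,c)\in\F_q^3$ the \emph{point} $(b,ab+c)$ and the \emph{line} with slope and intercept $(a,c)$. They are incident, and together they determine the triple. The next lemma splits a string so that its first two thirds receive more than two thirds of the entropy.

\begin{lemma}\label{lem:split}
There are constants $\alpha\in(0,1/3)$ and $c>0$ such that for $q=2^p$ with $p$ prime, there are $12$ explicit bijections $\sigma_s=(\sigma_s^1,\sigma_s^0)\colon\F_q^3\to\F_q^2\times\F_q$ such that every random variable $X$ with at most $q$ values satisfies
\[
\E_s\,H(\sigma^1_s(X))\;\ge\;(2/3+\alpha)H(X)-c .
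\]
\end{lemma}

\begin{proof}
For a triple $(a,b,c)$, consider the two coordinate systems $(v_1,v_2,v_3)=(a,c,b)$ and $(v_1,v_2,v_3)=(b,ab+c,a)$. In each, put $v_4=v_1+v_2+v_3$. Any three of the $v_i$ determine the triple. For each system and each of its six pairs of coordinates, let $\sigma^1$ be the pair and let $\sigma^0$ be one further coordinate.

First let $X$ be arbitrary, put $h=H(X)$, and fix a system. Write $H_{ij}=H(v_i,v_j)$ and $\Sigma=\sum_{i<j}H_{ij}$. Submodularity gives $H_{13}+H_{14}\ge h+H(v_1)$ and $H_{23}+H_{24}\ge h+H(v_2)$. Hence
\[
H_{13}+H_{14}+H_{23}+H_{24}\;\ge\;2h+H_{12},
\]
and each of the six pairs gives an inequality of this form. Adding all six yields $\Sigma\ge4h$. Adding those for $13,14,23,24$ and three times the one for $12$ yields $4\Sigma\ge14h+3H_{12}$. The pair $(v_1,v_2)$ is the line $L$ in one system and the point $P$ in the other. Therefore
\begin{equation}\label{eq:avg}
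\E_s\,H(\sigma_s^1(X))\;\ge\;\tfrac58h+\tfrac1{16}\max\{H(P),H(L)\}.
\end{equation}

Now let $X$ have at most $q$ values. For an outcome of $X$, let $\pi$ be the smaller of the probabilities of the values taken by $P$ and $L$, and put $t=\lfloor\log(1/\pi)\rfloor$. Let $Z$ consist of $t$ and a bit that tells which of $P,L$ attains $\pi$. Since $\E t\le H(P)+H(L)\le2h$, we have $H(Z)=O(\log(h+2))$.

Given $Z$, each of $P$ and $L$ has at most $\min\{2^{t+1},q\}$ values. By Theorem~\ref{th:inc},
\[
h-H(Z)\;\le\;H(X\mid Z)\;\le\;(3/2-\beta)\,\E t+O(1).
\]
Given $Z=\zeta$, the variable that attains $\pi$ takes each value with probability at most $2^{-t}/\Pr[Z=\zeta]$. So the larger of $H(P\mid Z=\zeta)$ and $H(L\mid Z=\zeta)$ is on average at least $\E t-H(Z)$. Apply~\eqref{eq:avg} to each conditional distribution. As conditioning does not increase entropy,
\[
\E_s\,H(\sigma^1_s(X))\;\ge\;\Big(\frac58+\frac1{24-16\beta}\Big)h-O(\log(h+2)).
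\]
The coefficient of $h$ equals $2/3+2\alpha$ for a small $\alpha>0$, and the last term is at most $\alpha h+c$ for a constant $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Put $R=n/k$. If $R\le Q$, use the identity. So assume $R>Q\ge Q_0$, where $Q_0$ is a large constant.

\medskip\noindent\emph{The case $k<R^3$.}
Here $n<R^4$. Let $L_s(x)$ be the $s$-th neighbor of $x$ in Theorem~\ref{th:guv}, with $\eta=R^{-2}$. The seed length is $O(\log R)$. The output length is $2k+O(\log R)=O(k)$, since $\log R\le\log n\le k$. This is at most $Q_0k$.

List the values $x_1,x_2,\dots$ of $X$ by decreasing probability $p_1\ge p_2\ge\cdots$. Let $b_i$ count the seeds for which $x_i$ collides with an earlier value. Expansion gives $b_1+\dots+b_j\le\eta Dj$ for all $j$. Summation by parts gives $\sum_ip_ib_i\le\eta D$. So guessing the first preimage errs with probability at most $\eta$. By Fano's inequality, $\E_sH(X\mid L_s(X))\le2\sqrt\eta+\eta k\le3k/R$. This suffices for any $\gamma\le1/2$.

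\medskip\noindent\emph{The case $k\ge R^3$.}
We first describe one \emph{stage}, which consists of $\tau=\lfloor\log_3R\rfloor$ rounds. It maintains a sequence of pieces indexed by binary words, starting with $X$ as the only piece. Each round draws one seed $s$ of Lemma~\ref{lem:split} and uses it for all pieces. A piece $X_\pi$ of length $\nu$ is padded with zeros to length $3p$, where $p$ is the least prime with $p\ge\nu/3$. It is then replaced by $X_{\pi1}=\sigma^1_s(X_\pi)$ followed by $X_{\pi0}=\sigma^0_s(X_\pi)$.

A piece that is split has length at least $3^{-(\tau-1)}n\ge3k$, so $2^p\ge2^k$. By the prime number theorem, padding increases its length by a factor at most $1+\eta$, where the constant $\eta>0$ is as small as we like if $Q_0$ is large. Let $w(\pi)$ be the number of ones in $\pi$, and put $g=2/3+\alpha/2$. The output of the stage consists of the final pieces with $w(\pi)\ge g\tau$.

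Let $h_\pi$ be the entropy of $X_\pi$ given the pieces before it, averaged over the seeds. Splitting is injective, so it does not change the information in the earlier pieces. We may thus apply Lemma~\ref{lem:split} to each conditional distribution, and we get
\[
h_{\pi1}+h_{\pi0}=h_\pi,\qquad h_{\pi1}\ge(2/3+\alpha)h_\pi-c .
\]
For $\theta\in(1,2)$, put $\mu=1-(1-1/\theta)(2/3+\alpha)<1$. Then $\theta^{-1}h_{\pi1}+h_{\pi0}\le\mu h_\pi+c$. By induction on the rounds, the final pieces satisfy
\[
\sum_\pi\theta^{-w(\pi)}h_\pi\le\mu^\tau k+c\,2^\tau,\qquad
\sum_\pi\theta^{w(\pi)}|X_\pi|\le\Big((1+\eta)\frac{1+2\theta}3\Big)^{\tau}n .
\]
By the chain rule, the expected entropy of $X$ given the output is at most the sum of $h_\pi$ over the omitted pieces. So this entropy and the output length are at most, respectively,
\[
(\theta^g\mu)^\tau k+c\,4^\tau\qquad\text{and}\qquad\Big((1+\eta)\,\theta^{-g}\,\frac{1+2\theta}3\Big)^\tau n .
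\]
The functions $\theta^g\mu$ and $\theta^{-g}(1+2\theta)/3$ equal $1$ at $\theta=1$, and both have derivative $-\alpha/2$ there. Fix $\theta$ and $\eta$ so that both bases are less than $1$. Also $4^\tau\le R^2\le k/R$. Hence, for some constant $\gamma'\in(0,1)$ and large $Q_0$, a stage has output length at most $R^{-\gamma'}n$ and loses at most $R^{-\gamma'}k$ bits of entropy. Its seed length is $O(\log R)$. It has at most $R$ pieces, so it runs in polynomial time.

We repeat stages with independent seeds until the length is at most $Qk$. Each input has at most $2^k$ values. The successive ratios of length to $k$ satisfy $R_{i+1}\le R_i^{1-\gamma'}$, so the seed lengths add up to $O(\log R)$. The losses also add. For large $Q_0$ the numbers $R_i^{-\gamma'}$ at least double from one stage to the next, and each stage has $R_i>Q$. So the total loss is at most $2Q^{-\gamma'}k\le Q^{-\gamma'/2}k$. Take $\gamma=\gamma'/2$.
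\end{proof}

\section{Condensing: Proof of Proposition~\ref{prop:cond}}

We first construct a list of functions of which at least one condenses well, and then merge them along a curve. By a \emph{curve} we mean a polynomial map $\F_q\to\F_q^t$. The next lemma is a form of the Kakeya bound for curves in~\cite{DKSS}. We recall its short proof, which uses the properties of multiplicities established there.

\begin{lemma}\label{lem:kakeya}
Let $0<\eta\le1$ and $D\ge1$. Suppose every point of $\F_q^t$ lies on a curve of degree at most $D$ that takes values in $T'$ for at least $\eta q$ arguments. Then $\#T'\ge(\eta q/(2D))^t$.
\end{lemma}

\begin{proof}
For a positive integer $\mu$, put $M=\mu+\lceil\mu D/\eta\rceil$. Suppose $\#T'\binom{M-1+t}t<\binom{\mu q-1+t}t$. Then some nonzero polynomial of degree less than $\mu q$ vanishes with multiplicity $M$ on $T'$. Each of its Hasse derivatives of order less than $\mu$ vanishes with multiplicity more than $\mu D/\eta$ on $T'$. Restricted to one of the curves, such a derivative has degree less than $\mu qD$ and more than $\mu qD$ zeros, counted with multiplicity. So it vanishes on the whole curve. The polynomial therefore has multiplicity at least $\mu$ at every point, which contradicts the Schwartz--Zippel lemma with multiplicities. Hence the reverse inequality holds for all $\mu$. Letting $\mu$ grow gives $\#T'\ge(q/(1+D/\eta))^t$.
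\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cond}]
The constant $c_1$ is chosen last, so we may assume that $k$ and $k/r$ are large. In particular, $\log n\le r+\log k\le k$.

\medskip\noindent\emph{A list of functions.}
Apply Proposition~\ref{prop:short} with a constant $Q$ such that $Q^{-\gamma}\le1/2$, and pad the outputs to length $Qk$. Let $S$ be a set of $2^k$ strings and $X$ uniform on $S$. Some seed has $H(L_s(X))\ge k/2$, and so $\#L_s(S)\ge2^{k/2}$.

Define the \emph{rate} of $S'\subseteq\zo^\nu$ as $(\log\#S')/\nu$. Then $L_s(S)$ has rate at least $1/(2Q)$. Given $S'$ of rate $\lambda\ge1/(2Q)$, pad its strings to length $3p$ as in Appendix~A, and map them to their points and to their lines. Let $M$ be the size of the larger image. By Theorem~\ref{th:inc}, either $M>2^{1.9p}$ or $\#S'\le c_0M^{3/2-\beta}$. For large $\nu$, the larger image thus has rate at least $\min\{0.95,\,(1+\beta/2)\lambda\}$.

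Repeat this a constant number of times, and take all seeds and all sequences of choices between point and line. We obtain explicit functions $f_1,\dots,f_D\colon\zo^n\to\zo^\nu$, where $\nu=\Theta(k)$ and $D=(2+n/k)^{O(1)}=2^{O(r)}$, such that
\begin{equation}\label{eq:rows}
\text{every set $S$ of size $2^k$ has }\#f_i(S)\ge2^{0.95\nu}\text{ for some }i.
\end{equation}

\noindent\emph{Merging.}
Put $\eta=2^{-r}$, $b=20\lceil\log(2D/\eta)\rceil=O(r)$, $q=2^b$, $t=\lceil\nu/b\rceil$ and $\rho=tb$. For large $c_1$ we have $b\le\nu/100$, so $\nu\le\rho\le1.01\nu$. Regard each $f_i(x)$ as a point of $\F_q^t$. Let $\Gamma_x$ be the curve of degree less than $D$ that takes the values $f_1(x),\dots,f_D(x)$ at $D$ fixed arguments. For $s\in\F_q$, define $W_s(x)=\Gamma_x(s)$. This family is explicit, since $D$ is polynomial in $n$.

Given the sets $T_s$, let $T$ be their union, so that $\#T\le q2^{3\rho/4}\le2^{0.8\rho}$. Let $U$ be the set of points that lie on some curve of degree at most $D$ taking values in $T$ for at least $\eta q$ arguments. If $\Pr_s[W_s(x)\in T_s]\ge\eta$, then all $f_i(x)$ belong to $U$. By~\eqref{eq:rows}, it suffices to show that $\#U<2^{0.95\nu}$.

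Assume $U$ is nonempty, and put $j=\lceil\rho2^\rho/\#U\rceil$. On average, $j$ random translates of $U$ leave at most $2^\rho e^{-\rho}<1$ points uncovered. So some $j$ translates cover $\F_q^t$. The union of the same translates of $T$ satisfies the hypothesis of Lemma~\ref{lem:kakeya}. Since $2D/\eta\le q^{1/20}$, we get $j\,\#T\ge2^{0.95\rho}$. As $j\le2\rho2^\rho/\#U$, it follows that
\[
\#U\;\le\;2\rho\,2^{0.85\rho}\;<\;2^{0.95\nu}
\]
for large $k$. The proposition is proven.
\end{proof}

\end{document}
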